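\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\can}{2^\omega}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\slack}{\operatorname{sl}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\fdo}{\mathfrak{do}}
\newcommand{\bdo}{\mathfrak{d}_{\mathcal B}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bbP}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
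\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Monotone hulls without decisive creatures]{Monotone hulls for
$\cN\cap\cM$ without decisive creatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ros{\l}anowski and Shelah proved that $\non(\cM)=\non(\cN)=\aleph_2$ is
consistent with the absence of increasing $\omega_2$--chains of Borel sets,
and even of $\omega_2$--chains in projective relations. In their model none
of the ideals $\cM$, $\cN$, $\cM\cap\cN$ has a monotone Borel hull. We give
a short, self-contained proof of this theorem, with any uncountable
$\lambda=\lambda^{\aleph_0}$ as the value of the uniformities. The theory of
decisive creatures is replaced by a hat-guessing lemma, the Cauchy--Schwarz
inequality and one fusion argument.
\end{abstract}

\maketitle

\section{Introduction}

The invariant $\fdo$ of Brendle and Fuchino \cite{BrFu07} is the supremum of
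the cofinalities of the well orderings $\langle X,R\cap X^2\rangle$, where
$X\subseteq\can$ is arbitrary and $R$ is a projective relation on $\can$.
Using strictly increasing well ordered chains of Borel sets instead, one
gets the invariant $\bdo$ of Ros{\l}anowski and Shelah \cite{RoSh14}. Let
$\cM$ and $\cN$ be the meager and the null ideal. By an argument of Kunen
\cite{Ku68}, $\fdo=\aleph_1$ holds in the Cohen model, where $\non(\cN)$ is
large, and in the random model, where $\non(\cM)$ is large. The main result
of \cite{RoSh14} (see Theorems 2.8, 3.5 and Corollary 3.6 there) says that
the two uniformities can be large together.

\begin{theorem}[Ros{\l}anowski and Shelah]\label{main}
Assume {\rm CH}, and let $\lambda=\lambda^{\aleph_0}$ be an uncountable
cardinal. Some forcing notion preserves all cardinals and cofinalities and
forces
\[
(\circledast)\qquad
\begin{array}{l}
\non(\cM)=\non(\cN)=\non(\cM\cap\cN)=2^{\aleph_0}=\lambda,\\[2pt]
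\fdo=\bdo=\cov(\cM)=\cov(\cN)=\aleph_1.
\end{array}
\]
\end{theorem}

For $\lambda\geq\aleph_2$ this rules out monotone Borel hulls on $\cM$,
$\cN$ and $\cM\cap\cN$ (Corollary \ref{hulls}), which settled questions of
Balcerzak and Filipczak \cite{BaFi11}. The purpose of this note is to give a
simpler proof of Theorem \ref{main}. We do not discuss the separate ccc
construction in \cite[Section 4]{RoSh14}.

The original proof imports from Kellner and Shelah \cite{KrSh09} a Ramsey
theorem for products of decisive creatures, together with pure decision,
rapid reading and the complete subforcings of the resulting product. It then
constructs decisive creatures from a recursively defined pre-norm, and it
covers a given real by sorting the creatures at each level into small and
large ones. Related frameworks appear in \cite{KrSh12} and in Fischer,
Goldstern, Kellner and Shelah \cite{FGKS17}, where decisiveness is implicit
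in the way the creatures are assembled. We use no result from these papers,
and we make two changes to their method.

First, a creature is an arbitrary subset of a finite power $H^u$, so no
Ramsey theorem for products is needed. It must be possible to amalgamate a
creature with a copy of itself, and also to make one coordinate cover a
point computed from the other coordinates. We obtain both from one
definition: a creature is large if, for every strategy in a hat-guessing
game, it has large probability for independent sampling from some hat
assignment that absorbs the strategy (Definition \ref{large}). Second, our
order compares halving parameters only at almost all levels. As a result,
``essential decision'' disappears, and a single fusion (Lemma \ref{fusion})
yields both the preservation of $\aleph_1$ and rapid reading.

The remaining ideas are borrowed. Norms tending to infinity, bigness,
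halving and rapid reading come from \cite{RoSh99,KrSh09}. Creatures acting
on several coordinates at once occur in \cite{KrSh12}, and Claim \ref{step}
is a version of the ``decide or halve'' step of \cite{KrSh09,KrSh12}.
Families of small sets covering any few points are used in \cite{RoSh14} and
are familiar from pathological submeasures \cite{HeCh75}. Lemma \ref{hats}
is the usual hat-guessing argument with rapidly growing sets of hats; the
same separation of sizes underlies decisiveness. The symmetry argument for
Theorem \ref{nochain} follows \cite{Ku68,BrFu07,RoSh14}.

\medskip
\noindent{\bf Notation}\qquad As in \cite{RoSh14}, $q\geq p$ means that
\emph{$q$ is stronger than $p$}.

$\bullet$ A set of conditions is \emph{open} if it is closed upwards. Names
carry a dot.

$\bullet$ ``Almost all'' means ``all but finitely many''.

$\bullet$ $H^u$ is the set of functions from $u$ to $H$. For
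$s\in2^{<\omega}$ we put $[s]=\{x\in\can:s\subseteq x\}$. Clopen sets are
reinterpreted in forcing extensions without comment.

\section{Large sets}\label{finite}

In this section $n\geq0$ and $K\geq1$ are fixed integers. For $\ell\geq n$
let $\cA(\ell)$ be the finite family of all sets of measure at most $2^{-n}$
that are unions of sets $[s]$ with $s\in2^\ell$. These families increase
with $\ell$, and any $2^{\ell-n}$ points of $\can$ lie in one member of
$\cA(\ell)$.

\begin{definition}
Let $H$ be a family of subsets of $\can$, and let $N,k\geq1$. A
\emph{$k$--strategy} on $H^N$ is a sequence $F=\langle F_i:i<N\rangle$ such
that $F_i$ assigns to each $\bar A=\langle A_j:j<N\rangle\in H^N$ a set
$F_i(\bar A)\subseteq\can$ of size at most $k$ which does not depend on
$A_i$. We say that $\bar A$ \emph{absorbs} $F$ if $F_i(\bar A)\subseteq A_i$
for all $i<N$.
\end{definition}

Thus player $i$ wears the hat $A_i$, sees the other hats, and names $k$
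points.

\begin{lemma}\label{hats}
For all $N,k$ there is $\ell\geq n$ such that every $k$--strategy on
$\cA(\ell)^N$ is absorbed by some member of $\cA(\ell)^N$.
\end{lemma}

\begin{proof}
Take $n\leq m_0\leq\dots\leq m_{N-1}=\ell$ with
$2^{m_i-n}\geq k\prod_{j<i}|\cA(m_j)|$. Given a strategy $F$, choose
$A_i\in\cA(m_i)$ by downward recursion on $i$. Suppose that the hats $A_j$
for $j>i$ have been chosen. As the hats with indices $j<i$ range over
$\cA(m_j)$, the function $F_i$ names at most $2^{m_i-n}$ points altogether.
Let $A_i$ contain all of them.
\end{proof}

Put $w=2^K$ and $N=w2^w$, and for $0\leq j\leq K$ put
\[
k_j=2^jN^w,\qquad \delta_j=2^{-2^{K-j}}.
\]
For $j<K$ we have $\delta_j=\delta_{j+1}^2\leq\delta_{j+1}/2$. Let $\ell$ be
given by Lemma \ref{hats} for $N$ and $k_K$, and let $H=\cA(\ell)$. From now
on all strategies are on $H^N$.

\begin{definition}\label{large}
Let $u$ be a finite set and $C\subseteq H^u$.
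\begin{enumerate}
\item For $\bar A\in H^N$, let $\mu_{\bar A}(C)$ be the probability that
$\langle A_{e(\alpha)}:\alpha\in u\rangle\in C$, where $e:u\to N$ is chosen
uniformly at random.
\item For $0\leq j\leq K$, the set $C$ is \emph{$j$--large} if
$|u|\leq2^{K-j}$ and every $k_j$--strategy is absorbed by some $\bar A$ with
$\mu_{\bar A}(C)\geq\delta_j$.
\item The \emph{rank} of $C$ is the greatest $j$ for which $C$ is
$j$--large, or $-1$ if there is no such $j$.
\end{enumerate}
\end{definition}

A $(j+1)$--large set is $j$--large, a $0$--large set is non-empty, and
renaming the coordinates preserves ranks. By Lemma \ref{hats}, the one-point
set $H^\emptyset$ has rank $K$.

\begin{proposition}\label{ops}
Suppose that $0\leq j<K$ and $C\subseteq H^u$ is $(j+1)$--large.
\begin{enumerate}
\item If $C=C_0\cup C_1$, then $C_0$ or $C_1$ is $j$--large.
\item If $\beta\in u$ and $f:H^{u\setminus\{\beta\}}\to\can$, then
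$\{t\in C:f(t\rest(u\setminus\{\beta\}))\in t(\beta)\}$ is $j$--large.
\item If $\beta\notin u$, then $\{t\in H^{u\cup\{\beta\}}:t\rest u\in C\}$
is $j$--large.
\item If $\pi:u\to u'$ is a bijection which is the identity on $u\cap u'$,
then
\[
C'=\{t\in H^{u\cup u'}:t\rest u\in C\text{ and }t\circ\pi\in C\}
\]
is $j$--large.
\end{enumerate}
\end{proposition}

\begin{proof}
All the index sets involved have size at most $2^{K-j}$.

\smallskip\noindent(1)\quad Otherwise let $k_j$--strategies $F^0,F^1$
witness that $C_0,C_1$ are not $j$--large. Naming the points named by both
of them gives a $k_{j+1}$--strategy. Any $\bar A$ absorbing it absorbs $F^0$
and $F^1$, so $\mu_{\bar A}(C)<2\delta_j\leq\delta_{j+1}$, a contradiction.

\smallskip\noindent(2)\quad Let $v=u\setminus\{\beta\}$ and
$B=\{t\in C:f(t\rest v)\notin t(\beta)\}$. Consider the $k_0$--strategy
\[
F_i(\bar A)=\big\{f(\langle A_{e(\alpha)}:\alpha\in v\rangle)\ :\
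e:v\to N\setminus\{i\}\big\}.
\]
If $\bar A$ absorbs $F$ and $\langle A_{e(\alpha)}:\alpha\in u\rangle\in B$,
then $e(\beta)\in e[v]$. Hence $\mu_{\bar A}(B)<w/N=\delta_0$. So $B$ is not
$0$--large, and (1) applies to $C=B\cup(C\setminus B)$.

\smallskip\noindent(3)\quad The new coordinate does not change
$\mu_{\bar A}$.

\smallskip\noindent(4)\quad Fix $\bar A$. Conditioned on
$e\rest(u\cap u')$, the two events defining $C'$ are independent and have
the same probability $z$. By the Cauchy--Schwarz inequality,
\[
\mu_{\bar A}(C')={\mathbb E}(z^2)\geq({\mathbb E}z)^2=\mu_{\bar A}(C)^2.
\]
So $\mu_{\bar A}(C)\geq\delta_{j+1}$ implies $\mu_{\bar A}(C')\geq\delta_j$.
\end{proof}

\section{The forcing notion}

Start with $P_0=1$. Given $P_n$, put
\[
M_n=2^{(n+1)^2P_n},\qquad K_n=M_n^{\,n}.
\]
Section \ref{finite}, applied to $n$ and $K=K_n$, supplies an integer
$\ell_n\geq n$, a family $H_n$ and a rank for subsets of finite powers of
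$H_n$. Put $P_{n+1}=P_n\cdot|H_n|^{2^{K_n}}$. Observe that $P_n^2\leq M_n$
and $2^{\ell_n}\leq|H_n|\leq P_{n+1}$.

From now on we assume CH and fix $\lambda$ as in Theorem \ref{main}.

\begin{definition}\label{forcing}
\begin{enumerate}
\item A condition $p\in\bbP$ consists of a countable set
$\dom(p)\subseteq\lambda$ and of triples $(u^p_n,C^p_n,d^p_n)$ for
$n<\omega$, subject to the following demands.
\begin{enumerate}
\item[$(\alpha)$] $u^p_n\subseteq\dom(p)$ has at most $2^{K_n}$ elements,
called the \emph{active} coordinates at level $n$.
\item[$(\beta)$] $C^p_n$ is a non-empty set of functions from $\dom(p)$ to
$H_n$, any two of which agree outside $u^p_n$.
\item[$(\gamma)$] $d^p_n\geq0$ is a real number, called the \emph{floor}.
\item[$(\delta)$] Let $\rk(p,n)$ be the rank of
$\{t\rest u^p_n:t\in C^p_n\}$, and define the \emph{slack} by
$\slack(p,n)=\rk(p,n)-d^p_n$. Then for every $k$ we have
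$\slack(p,n)\geq M_n^k$ for almost all $n$.
\end{enumerate}
\item $q\geq p$ means that $\dom(q)\supseteq\dom(p)$ and
\begin{enumerate}
\item[$(\varepsilon)$] $t\rest\dom(p)\in C^p_n$ for all $n$ and all
$t\in C^q_n$,
\item[$(\zeta)$] $u^q_n\supseteq u^p_n$ and $d^q_n\geq d^p_n$ for almost all
$n$.
\end{enumerate}
\item $q\geq_hp$ means that $q\geq p$ and that $u^q_n\supseteq u^p_n$ and
$\rk(q,n)\geq d^p_n$ for all $n\geq h$.
\item We put $\pos(p,h)=\prod_{n<h}C^p_n$ and $\pos(p)=\bigcup_h\pos(p,h)$.
For $\eta\in\pos(p,h)$, the condition $p\wedge\eta$ is obtained from $p$ by
replacing $C^p_n$ with $\{\eta(n)\}$ for $n<h$. If $q\geq p$ and
$\nu\in\pos(q,h)$, then $\nu|p\in\pos(p,h)$ is obtained by restricting each
$\nu(n)$ to $\dom(p)$.
\end{enumerate}
\end{definition}

The relation $\geq$ is a preorder. The condition with empty domain and zero
floors has slack $K_n=M_n^{\,n}$ and is a weakest element. We have
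$|\bbP|\leq\lambda^{\aleph_0}=\lambda$ and $|\pos(p,h)|\leq P_h$. The
following facts are immediate from the definition.
\begin{enumerate}
\item[$(\oplus)_1$] If $q\geq p$ and $\nu\in\pos(q,h)$, then
$q\wedge\nu\geq p\wedge(\nu|p)$. Hence
$\{p\wedge\eta:\eta\in\pos(p,h)\}$ is predense above $p$.
\item[$(\oplus)_2$] If $q\geq p$, then for almost all $h$ we have
$q\wedge\nu\geq_hp\wedge(\nu|p)$ for every $\nu\in\pos(q,h)$.
\item[$(\oplus)_3$] Demand $(\delta)$ survives halving the slacks, lowering
the $n$th slack by at most $M_n$ for each $n$, and arbitrary changes at
finitely many levels.
\end{enumerate}
Members of $C^p_n$ are determined by their restrictions to $u^p_n$, so we
may apply Proposition \ref{ops} directly to $C^p_n$.

\begin{lemma}\label{fusion}
Let $p\in\bbP$, and let $D_i\subseteq\bbP$ be open for $i<\omega$. There are
$q\geq p$ and $h^*$ such that for every $h\geq h^*$ we have
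$\slack(q,h)\geq M_h$ and
\begin{enumerate}
\item[$(\boxtimes)$] if $i\leq h$, $\eta\in\pos(q,h)$, and some $r\in D_i$
satisfies $r\geq_hq\wedge\eta$, then $q\wedge\eta\in D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first deal with one open set and one $\eta$.

\begin{claim}\label{step}
Suppose that $p\in\bbP$, $\slack(p,n)\geq0$ for all $n\geq h$,
$\eta\in\pos(p,h)$, and $D$ is open. Then there is $p'\geq p$ with the
following properties.
\begin{enumerate}
\item[(a)] For $n<h$ we have $u^{p'}_n=u^p_n$, $d^{p'}_n=d^p_n$ and
$C^{p'}_n=\{t\cup\sigma_n:t\in C^p_n\}$, for some function $\sigma_n$ on
$\dom(p')\setminus\dom(p)$. We therefore identify $\pos(p',h)$ with
$\pos(p,h)$.
\item[(b)] For $n\geq h$ we have $u^{p'}_n\supseteq u^p_n$,
$d^{p'}_n\geq d^p_n$ and
$\slack(p',n)\geq\min\{\slack(p,n)/2,\,M_n^h\}$.
\item[(c)] Either $p'\wedge\eta\in D$, or no $r\in D$ satisfies
$r\geq_hp'\wedge\eta$.
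\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
Obtain $p^+$ from $p$ by raising the floor to $d^p_n+\slack(p,n)/2$ at each
level $n\geq h$. If no $r\in D$ satisfies $r\geq_hp^+\wedge\eta$, take
$p'=p^+$.

Otherwise fix such an $r$. Choose $m\geq h$ so that $d^r_n\geq d^p_n$ and
$\slack(r,n)\geq M_n^h$ for all $n\geq m$. Let $\dom(p')=\dom(r)$, and define
the levels of $p'$ as follows.
\begin{itemize}
\item For $n<h$ use the formulas in (a), with $\sigma_n$ chosen so that
$\eta(n)\cup\sigma_n\in C^r_n$.
\item For $h\leq n<m$ use $(u^r_n,C^r_n,d^p_n)$.
\item For $n\geq m$ use $(u^r_n,C^r_n,d^r_n)$.
\end{itemize}
For $h\leq n<m$ we have $\rk(r,n)\geq d^p_n+\slack(p,n)/2$, so (b) holds.
Since $(\zeta)$ ignores the levels below $m$, we have $p'\wedge\eta\geq r$.
Hence $p'\wedge\eta\in D$.
\end{proof}

Fix $h_0$ with $\slack(p,n)\geq0$ for $n\geq h_0$, and put $p_{h_0}=p$. At
stage $h\geq h_0$ we pass from $p_h$ to $p_{h+1}$ by applying the Claim
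successively to all pairs $(D_i,\eta)$ with $i\leq h$ and
$\eta\in\pos(p_h,h)$. This takes at most $(h+1)P_h$ steps. By (b), the
slacks at levels $\geq h_0$ remain non-negative.

After stage $n$, level $n$ changes only by acquiring new inactive
coordinates, as in (a). So the construction has a limit $q$ with domain
$\bigcup_h\dom(p_h)$, and $q$ satisfies $(\alpha)$--$(\gamma)$. For
$h_0\leq h\leq n$, the stages $h,\dots,n$ consist of at most
$(n+1)^2P_n=\log_2M_n$ steps. Thus (b) gives
\[
\slack(q,n)\geq\min\{\slack(p_h,n),\,M_n^h\}/M_n.
\]
For fixed $h$, the right side equals $M_n^{h-1}$ for almost all $n$.
Therefore $q\in\bbP$. Moreover $q$ extends every condition $p'$ met in the
construction, with $u^q_n\supseteq u^{p'}_n$ and $d^q_n\geq d^{p'}_n$ for
\emph{all} $n$. Choose $h^*\geq h_0$ so that $\slack(q,h)\geq M_h$ for
$h\geq h^*$.

Let $i,h,\eta,r$ be as in $(\boxtimes)$. By (a) we may identify $\pos(q,h)$
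with $\pos(p_h,h)$. Let $p'$ be the outcome of the step for $(D_i,\eta)$ at
stage $h$. Then $r\geq_hq\wedge\eta$ implies $r\geq_hp'\wedge\eta$. By (c) we
get $p'\wedge\eta\in D_i$, and hence $q\wedge\eta\in D_i$.
\end{proof}

\begin{theorem}\label{reading}
Let $p\in\bbP$, and let $\dot\tau_i$ be names for ordinals, $i<\omega$.
There is $q\geq p$ such that:
\begin{enumerate}
\item $q$ forces all the $\dot\tau_i$ to lie in one countable set of the
ground model.
\item If $\forces\dot\tau_i<P_i$ for all $i$, then for almost all $i$, every
condition $q\wedge\eta$ with $\eta\in\pos(q,i)$ decides $\dot\tau_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D_i$ be the open dense set of conditions deciding $\dot\tau_i$, and
take $q,h^*$ from Lemma \ref{fusion}. By $(\oplus)_2$ and $(\boxtimes)$,
\begin{enumerate}
\item[$(*)_1$] if $r\geq q$ and $r\in D_i$, then $q\wedge(\nu|q)\in D_i$ for
almost all $h$ and all $\nu\in\pos(r,h)$.
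\end{enumerate}

\noindent(1)\quad By $(*)_1$, the countable set
$D_i\cap\{q\wedge\eta:\eta\in\pos(q)\}$ is predense above $q$.

\smallskip\noindent(2)\quad Fix $i\geq h^*$. For $n\geq i$, color each
$t\in C^q_n$ by the function which sends $\nu\in\pos(q,n)$ to the value that
$q\wedge(\nu\conc t)$ forces on $\dot\tau_i$, or to ``undecided''. There are
at most $(P_n+1)^{P_n}\leq2^{M_n}$ colors. Using \ref{ops}(1) at most $M_n$
times, we find a monochromatic $C'_n\subseteq C^q_n$ of rank at least
$\rk(q,n)-M_n\geq d^q_n$. Replace $C^q_n$ with $C'_n$ for all $n\geq i$. This
gives a condition $q'\geq_iq$. We claim that
\begin{enumerate}
\item[$(*)_2$] if $n\geq i$, $\nu\in\pos(q',n)$, $t\in C'_n$ and
$q\wedge(\nu\conc t)\in D_i$, then $q\wedge\nu\in D_i$.
\end{enumerate}
Indeed, all the conditions $q\wedge(\nu\conc t')$ with $t'\in C'_n$ force the
same value on $\dot\tau_i$, so $q'\wedge\nu\in D_i$ by $(\oplus)_1$. As
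$q'\wedge\nu\geq_nq\wedge\nu$, we may apply $(\boxtimes)$.

Now let $\eta\in\pos(q,i)=\pos(q',i)$, and pick $r\geq q'\wedge\eta$ in
$D_i$. By $(*)_1$, some $\nu\in\pos(q')$ extending $\eta$ satisfies
$q\wedge\nu\in D_i$. Removing the entries of $\nu$ one at a time by $(*)_2$,
we arrive at $q\wedge\eta\in D_i$.
\end{proof}

\begin{definition}
A condition $q$ \emph{reads} a name $\dot x$ for a member of $\can$ if, for
almost all $n$, every $q\wedge\eta$ with $\eta\in\pos(q,n+1)$ decides
$\dot x\rest\ell_n$.
\end{definition}

Since $2^{\ell_n}\leq P_{n+1}$, Theorem \ref{reading}(2) shows that the
conditions reading $\dot x$ are dense. For
$T\subseteq\pos(q)\times2^{<\omega}$, let $\dot y(q,T)$ be the canonical name
for the union of all $s$ such that, for some $\eta$, we have $(\eta,s)\in T$
and $q\wedge\eta$ is in the generic filter. Taking
$T=\{(\eta,s):q\wedge\eta\forces s\subseteq\dot x\}$, we see that
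\begin{enumerate}
\item[$(\oplus)_4$] if $q$ reads $\dot x$, then $q\forces\dot x=\dot y(q,T)$
for some $T$.
\end{enumerate}
A permutation $\pi$ of $\lambda$ acts on conditions and on such sets $T$ by
renaming coordinates. The induced automorphism of $\bbP$ sends $\dot y(q,T)$
to $\dot y(\pi q,\pi T)$.

\begin{lemma}\label{twins}
Let $p_\xi\in\bbP$ and $T_\xi\subseteq\pos(p_\xi)\times2^{<\omega}$ for
$\xi<\omega_2$. There are $\xi<\zeta$ such that $p_\xi$ and $p_\zeta$ are
compatible and some permutation of $\lambda$ interchanges $(p_\xi,T_\xi)$
with $(p_\zeta,T_\zeta)$.
\end{lemma}

\begin{proof}
By CH we may assume that the sets $\dom(p_\xi)$ form a $\Delta$--system with
root $J$. Transfer $(p_\xi,T_\xi,J)$ along the increasing bijection from
$\dom(p_\xi)$ onto its order type. By CH there are only $\aleph_1$ possible
results, so some $\xi<\zeta$ give the same one. The increasing bijection
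from $\dom(p_\xi)$ onto $\dom(p_\zeta)$ is then the identity on $J$.
Together with its inverse, it extends to a permutation $\pi$ of $\lambda$
which interchanges the two pairs.

We define a common extension $q$ with domain
$\dom(p_\xi)\cup\dom(p_\zeta)$ and with the floors shared by $p_\xi$ and
$p_\zeta$. If $\rk(p_\xi,n)\geq1$, put
\[
u^q_n=u^{p_\xi}_n\cup u^{p_\zeta}_n,\qquad
C^q_n=\{t\cup t':t\in C^{p_\xi}_n,\ t'\in C^{p_\zeta}_n,\
t\rest J=t'\rest J\}.
\]
The two conditions have the same active coordinates in $J$, and the same
values at the inactive coordinates in $J$. So \ref{ops}(4) gives
$\rk(q,n)\geq\rk(p_\xi,n)-1$. At each of the finitely many other levels, put
$u^q_n=\emptyset$ and $C^q_n=\{t\cup\pi t\}$ for some $t\in C^{p_\xi}_n$.
\end{proof}

\begin{corollary}\label{preserve}
The forcing $\bbP$ satisfies the $\aleph_2$--cc, preserves all cardinals and
cofinalities, and forces $2^{\aleph_0}\leq\lambda$.
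\end{corollary}

\begin{proof}
Lemma \ref{twins} gives the chain condition, and Theorem \ref{reading}(1)
shows that uncountable cofinalities remain uncountable. By $(\oplus)_4$,
every real in the extension is the value of one of at most $\lambda$ names
$\dot y(q,T)$.
\end{proof}

\section{Consistency of $\fdo<\non(\cM\cap\cN)$}

Any $\beta<\lambda$ can be added to the domain of a condition as an inactive
coordinate. Hence, by $(\oplus)_1$, for each $n$ there is a unique
$A\in H_n$ such that some $p$ in the generic filter has $\beta\in\dom(p)$ and
$t(\beta)=A$ for all $t\in C^p_n$. Let $\dot A_{\beta,n}$ name this set, and
let $\dot E_\beta$ name
\[
\{x\in\can:x\in\dot A_{\beta,n}\text{ for almost all }n\}.
\]
As $\dot A_{\beta,n}$ is clopen and has measure at most $2^{-n}$, the set
$\dot E_\beta$ is a countable union of closed null sets. In particular it
belongs to $\cM\cap\cN$.

\begin{lemma}\label{cover}
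Suppose that $q$ reads $\dot x$, $\beta\notin\dom(q)$, $r\geq q$, and
$\beta\in u^r_n$ for almost all $n$. Then $r\forces\dot x\in\dot E_\beta$.
\end{lemma}

\begin{proof}
Extensions of $r$ inherit the assumptions, so it is enough to find one
$r'\geq r$ forcing $\dot x\in\dot E_\beta$. Consider any $n$ so large that
$\beta\in u^r_n$, $\slack(r,n)\geq M_n$, and all $q\wedge\eta$ with
$\eta\in\pos(q,n+1)$ decide $\dot x\rest\ell_n$. For $\eta\in\pos(q,n)$ and
$t\in C^r_n$, let $f_\eta(t)\in\can$ be the value of $\dot x\rest\ell_n$
forced by $q\wedge(\eta\conc(t\rest\dom(q)))$, followed by zeros. Since
$\beta\notin\dom(q)$, the point $f_\eta(t)$ depends only on
$t\rest(u^r_n\setminus\{\beta\})$. Apply \ref{ops}(2) once for each $\eta$.
We get $C'_n\subseteq C^r_n$ of rank at least $\rk(r,n)-P_n$ such that
\[
f_\eta(t)\in t(\beta)\quad\text{for all }\eta\in\pos(q,n)
\text{ and }t\in C'_n.
\]
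Replacing $C^r_n$ with $C'_n$ for all these $n$ gives a condition $r'\geq r$.

For such an $n$, and for $\nu\in\pos(r',n)$ and $t\in C'_n$, the condition
$r'\wedge(\nu\conc t)$ forces that $\dot A_{\beta,n}=t(\beta)$ and
$\dot x\rest\ell_n=f_{\nu|q}(t)\rest\ell_n$. Membership in $t(\beta)$ depends
only on the first $\ell_n$ digits. Therefore
$r'\forces\dot x\in\dot A_{\beta,n}$, by $(\oplus)_1$.
\end{proof}

\begin{theorem}\label{non}
$\bbP$ forces that every set of fewer than $\lambda$ reals is contained in
an $F_\sigma$ null set. Consequently it forces
$\non(\cM\cap\cN)=\non(\cM)=\non(\cN)=2^{\aleph_0}=\lambda$.
\end{theorem}

\begin{proof}
Countable sets are $F_\sigma$ and null, so we may assume that
$\lambda\geq\aleph_2$. Let $p\in\bbP$ and $\kappa<\lambda$, and let
$\dot x_i$ for $i<\kappa$ be names for members of $\can$. For each $i$ choose
a maximal antichain of conditions reading $\dot x_i$. By the
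$\aleph_2$--cc, the domains of $p$ and of the members of these antichains
have a union of size at most $\max\{\kappa,\aleph_1\}<\lambda$. Pick
$\beta<\lambda$ outside this union. By \ref{ops}(3) there is $p'\geq p$ in
which $\beta$ is active at almost all levels.

Given $i$, every extension of $p'$ has a further extension $r$ lying above a
member $q$ of the $i$th antichain. Lemma \ref{cover} applies to $q$ and $r$.
Thus $p'\forces\{\dot x_i:i<\kappa\}\subseteq\dot E_\beta$. The second
assertion now follows from Corollary \ref{preserve}.
\end{proof}

\begin{theorem}\label{nochain}
$\bbP$ forces $\fdo\leq\aleph_1$.
\end{theorem}

\begin{proof}
Otherwise there are a projective formula $\varphi$, a condition $p$, and
names $\dot x_\xi$ for members of $\can$, $\xi<\omega_2$, such that
\[
p\forces\varphi(\dot x_\xi,\dot x_\zeta)\ \&\
\neg\varphi(\dot x_\zeta,\dot x_\xi)\qquad\text{whenever }\xi<\zeta.
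\]
We may assume that $\varphi$ has no parameters, because its real parameter
can be coded into each $\dot x_\xi$. By $(\oplus)_4$, choose $p_\xi\geq p$
and $T_\xi$ so that $p_\xi\forces\dot x_\xi=\dot y_\xi$, where
$\dot y_\xi=\dot y(p_\xi,T_\xi)$. Lemma \ref{twins} gives $\xi<\zeta$, a
condition $q\geq p_\xi,p_\zeta$, and an automorphism $\pi$ interchanging
$p_\xi$ with $p_\zeta$ and $\dot y_\xi$ with $\dot y_\zeta$. Then
$q\forces\varphi(\dot y_\xi,\dot y_\zeta)$, and so
$\pi q\forces\varphi(\dot y_\zeta,\dot y_\xi)$. But $\pi q$ also extends
$p_\xi$ and $p_\zeta$, so it forces $\neg\varphi(\dot y_\zeta,\dot y_\xi)$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of \ref{preserve}, \ref{non} and \ref{nochain}, only the lower bound
on $\fdo$ and the values of $\bdo$, $\cov(\cM)$, $\cov(\cN)$ remain. We
recall the known arguments (cf.\ \cite{BrFu07,ElKu03}), working in the
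extension. Suppose that reals $x_\xi$ and Borel sets $B_\xi$ satisfy
\begin{enumerate}
\item[$(\otimes)_\gamma$] $x_\xi\in B_\zeta$ if and only if $\xi<\zeta$, for
all $\xi,\zeta<\gamma$.
\end{enumerate}
Let $b_\xi$ be a Borel code of $B_\xi$. The pairs $(x_\xi,b_\xi)$ are ordered
in type $\gamma$ by the projective relation that holds between $(x,b)$ and
$(x',b')$ when $x$ lies in the set coded by $b'$. So
${\rm cf}(\gamma)\leq\fdo$.

A strictly increasing chain $\langle B_\xi:\xi<\gamma\rangle$ of limit length
yields $(\otimes)_\gamma$, by picking $x_\xi\in B_{\xi+1}\setminus B_\xi$.
There is such a chain of countable sets with $\gamma=\omega_1$. Hence
$\aleph_1\leq\bdo\leq\fdo\leq\aleph_1$.

Finally, suppose that $\cI\in\{\cM,\cN\}$ and $\cov(\cI)\geq\aleph_2$. Then
$\non(\cI)=2^{\aleph_0}\geq\aleph_2$. For $\zeta<\omega_2$ we can
recursively choose a Borel set $B_\zeta\in\cI$ containing
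$\{x_\xi:\xi<\zeta\}$, and then a point
$x_\zeta\notin\bigcup_{\xi\leq\zeta}B_\xi$. This gives
$(\otimes)_{\omega_2}$, which is impossible.
\end{proof}

\begin{remark}
Like the forcing in \cite{RoSh14}, $\bbP$ is proper and
$\omega^\omega$--bounding, although we did not need this. For properness,
let the $D_i$ in Lemma \ref{fusion} list the open dense sets of a countable
elementary submodel containing $\bbP$ and $p$, and make each step inside the
model. If $q\wedge\eta\in D_i$ and $\eta$ has length at least
$\max\{i,h^*\}$, then by \ref{step}(c) the condition $q\wedge\eta$ extends a
member of $D_i$ lying in the model. So $q$ is generic, by $(*)_1$. For
bounding, repeat the proof of \ref{reading}(2) with $D_i$ the set of
conditions forcing some bound on $\dot f(i)$, and color $t$ by
$\{\nu:q\wedge(\nu\conc t)\in D_i\}$.
\end{remark}

\section{Monotone hulls}

For completeness we derive the application made in \cite{RoSh14}. The
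argument is that of Elekes and M\'ath\'e \cite[Theorem 2.1]{ElMa09}; see also
\cite[Theorem 5]{BaFi11}.

\begin{definition}
A \emph{monotone Borel hull} on an ideal $\cI$ assigns to each $A\in\cI$ a
Borel set $\psi(A)\in\cI$ containing $A$, in such a way that $A\subseteq A'$
implies $\psi(A)\subseteq\psi(A')$.
\end{definition}

\begin{corollary}\label{hulls}
If $(\circledast)$ holds with $\lambda\geq\aleph_2$, then there is no
monotone Borel hull on any of $\cM$, $\cN$, $\cM\cap\cN$. In particular,
this conclusion is consistent relative to {\rm ZFC}.
\end{corollary}

\begin{proof}
Suppose that $\psi$ is such a hull on one of these ideals. All sets of size
at most $\aleph_1$ belong to the ideal. So for $\zeta<\omega_2$ we can
recursively put $B_\zeta=\psi(\{x_\xi:\xi<\zeta\})$ and pick
$x_\zeta\notin B_\zeta$. The Borel sets $B_\zeta$ increase, and
$x_\zeta\in B_{\zeta+1}\setminus B_\zeta$. This contradicts $\bdo=\aleph_1$.
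\end{proof}

\end{document}
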